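\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\d{{\rm d}}\def\one{{\bf 1}}\def\cC{\mathcal C}\def\K{\mathcal K}
\def\an#1{\langle #1\rangle}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\dv}{div}
\begin{document}
\title{Transcendence of ALE metrics\\ with holonomy ${\rm SU}(m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a crepant resolution of an isolated quotient singularity $\C^m/G$. Joyce \cite[Th.~3.3, Th.~3.4]{Joyc} proved the following.

\begin{thm} Every class in the K\"ahler cone $\K$ of\/ $X$ contains exactly one Ricci-flat ALE K\"ahler metric. Its holonomy is ${\rm SU}(m)$, and near infinity it has a K\"ahler potential\/ $r^2+O(r^{2-2m})$, with corresponding decay of all derivatives.
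\label{joyce}
\end{thm}

When $m=2$ these metrics are algebraic, by Kronheimer's construction \cite{Kron}. For $m\ge3$ a formula is known in only one case, Calabi's metric \cite{Cala} on the blow-up of $\C^m/\Z_m$, where $\Z_m$ acts by scalars. In \cite[\S3.1]{Joyc} Joyce predicted that for $m\ge 3$ the general metric of Theorem \ref{joyce} is not algebraic, and cannot be expressed by simple functions. He further conjectured that Calabi's metric is the only one that can be written down at all.

Our main result, Theorem \ref{main}, proves the prediction for every crepant resolution of a cyclic singularity, and so for every $X$ when $m$ is odd. It says that unless $X$ is Calabi's resolution, the metric in a very general K\"ahler class cannot be obtained by algebraic operations, exponentials, logarithms and integrals. We do not prove the stronger conjecture: we cannot exclude exceptional classes lying in a countable union of proper analytic subsets of $\K$, and we do not treat noncyclic groups.

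The proof lets the class approach the boundary of $\K$, where an explicit Ricci-flat metric with an SU(2) symmetry bubbles off. The difficulty is that the corrections to this bubble are determined by the unknown metric around it, and a transcendental correction might happen to have coefficient zero. We overcome this with a sharp inequality, Theorem \ref{ineq}, in which SU(2)-invariant metrics give equality. It forces one particular correction to be {\it positive}, and this correction solves a linear ODE with no solution in closed form.

Section 2 gives definitions, and \S3 states the results and gives examples. We prove the inequality in \S4, describe the bubbles in \S5, and prove convergence to them in \S6. Section 7 shows that closed forms survive in the limit, and \S8 completes the proof.

Several of our tools are due to others. The bubbles are instances of the ansatz of Apostolov, Calderbank and Gauduchon \cite{ACG}, and many of them appear in \cite{ApRo,Cala,CaOs,Cifa,MaSp}. The first half of Theorem \ref{ineq} is a variant of Caffarelli's contraction estimate \cite{Caff}. Uniqueness of toric Ricci-flat cones is due to Berman \cite{Berm}, and the iteration in Proposition \ref{liou} is modelled on Sz\'ekelyhidi \cite{Szek}. Obstructing solvability by a linearized equation is the idea behind the theory of Ziglin and Morales--Ramis \cite{MoRa}. Our result concerns finite expressions, and does not rule out convergent series such as that of Fu, Xiao and Yau \cite{FXY} for Kummer surfaces.

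\section{Toric ALE metrics and closed forms}

From now on $G\subset{\rm SU}(m)$ is a nontrivial cyclic group of diagonal matrices acting freely on $\C^m\setminus\{0\}$, and $X$ is a crepant resolution with $\K\ne\emptyset$.

For odd $m$ this is no restriction. Indeed $|G|$ is then odd, so $\C^m$ is induced from a cyclic normal subgroup $A\subset G$ by \cite[\S5.5]{Wolf}. The eigenvalues of an element outside $A$ are invariant under the $k$th roots of unity for some $k\ge3$, so its age exceeds 1. But $X$ is simply-connected, so $G$ is generated by the loops around exceptional divisors, which have age 1 by \cite{ItRe}. Hence $G=A$.

The exceptional divisors correspond to monomial valuations \cite{ItRe}, so the action of $(\C^*)^m$ lifts and $X$ is toric. Its fan is generated by the standard basis of $\R^m$ and by some {\it interior} vectors, whose entries are positive with sum 1. A K\"ahler class $c$ corresponds to a polyhedron $P\subset\R^m$ with this normal fan. It is defined by inequalities $\ell\ge0$, where the {\it facet functions} $\ell$ are the coordinates $x_i$ and the functions $v\cdot x-c_v$ for interior~$v$.

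The Ricci-flat metric is $T^m$-invariant by uniqueness. Put $y_i=\log|z_i|^2$, write the K\"ahler form as $i\partial\bar\partial\phi(y)$, and let $x=\partial\phi/\partial y$ be the moment map onto $P$. Let $u(x)$ be the Legendre transform of $\phi$, and $H=D^2_y\phi=(D^2_xu)^{-1}$. Then $u-\sum\ell\log\ell$ is smooth on $P$, and the volume form pushes forward to a multiple of Lebesgue measure. With $\one=(1,\ldots,1)$, Ricci-flatness is $\det H={\rm e}^{\one\cdot y}$, that is,
\begin{equation}
\log\det D^2u+\partial_\one u=0.
\label{MA}
\end{equation}
For invariant functions we normalize the metric so that
\[
\an{\nabla f,\nabla g}=H(\d f,\d g),\qquad Lf=\dv(H\,\d f)={\rm tr}(HD^2f)+\partial_\one f,
\]
where $L$ is the Laplacian. Up to adding a linear function to $u$, equation \eqref{MA} says that $\dv(H\,\d\ell)=1$ for all facet functions. At infinity $H_{ij}=x_i\delta_{ij}+o(\sqrt{x_ix_j})$.

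\begin{dfn} An analytic function of $\tau_1,\ldots,\tau_n$ is {\it Liouvillian} if, on some open set, it lies in a field obtained from $\C(\tau_1,\ldots,\tau_n)$ by adjoining finitely many functions in turn, each of which is algebraic over the preceding field, or a primitive of a closed 1-form with coefficients in that field, or the exponential of such a primitive. We say that the Ricci-flat metric $g$ has a {\it closed form} if one of the following holds on some nonempty open set.
\begin{itemize}
\item[(a)] There are coordinates, of any kind, in which $g$ and the vector fields generating $T^m$ have algebraic coefficients.
\item[(b)] The coefficients of $g$ in the standard coordinates of $\C^m$ are Liouvillian.
\item[(c)] The coefficients of $H$ are Liouvillian functions of $x$.
\end{itemize}
\label{closed}
\end{dfn}

Calabi's metric satisfies all three conditions.

\section{The main results}

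The following theorem will be proved in \S8.

\begin{thm} Let\/ $m\ge3$, and let\/ $X$ be a crepant resolution of an isolated cyclic quotient singularity $\C^m/G$, other than Calabi's. Then the K\"ahler classes whose Ricci-flat ALE metric has a closed form are contained in a countable union of proper real analytic subsets of\/ $\K$. In particular, they have measure zero.
\label{main}
\end{thm}

It depends on the next result, which we prove in \S4.

\begin{thm} For every K\"ahler class, each facet function satisfies $|\nabla\ell|^2\le\ell$. If\/ $p,q$ are distinct facet functions and\/ $p$ belongs to a compact divisor, then
\[
\bigl|\nabla\log(p/q)\bigr|^2\le 1/p+1/q .
\]
\label{ineq}
\end{thm}

\subsection{Examples}

\begin{ex} The resolution of $\C^3/\Z_5$ with weights $(1,1,3)$ contains a $\mathbb{CP}^2$. When it shrinks the bubble is Calabi's metric, and the positive correction solves $((\tau^3-1)g')'=8\tau g$.
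\end{ex}

\begin{ex} If $m=3$ and $X$ has a flopping curve, then the bubble is the resolved conifold. The positive correction grows like $|x|^{\sqrt{10}-1}$.
\end{ex}

\begin{ex} For $\C^3/\Z_7$ with weights $(1,2,4)$, each wall of $\K$ gives the product of the Eguchi--Hanson space with $\C$, and the positive correction is a polynomial. Here we use a face of codimension two instead, where the bubble is the canonical bundle of $\mathbb{CP}^2_{1,1,2}$.
\end{ex}

\section{Two inequalities for the moment map}

We prove Theorem \ref{ineq}. Let $N_f$ be the complex Hessian $D^2_yf$, regarded as an endomorphism, so that ${\rm tr}\,N_f=Lf$. If $f,g,h$ are affine in $x$ then $\an{\nabla f,\nabla g}$ is a second derivative of $\phi$, and $\an{N_f\nabla g,\nabla h}$ is a third derivative, so it is symmetric in $f,g,h$. Differentiating $\log\det H=\one\cdot y$ twice, we get
\begin{equation}
\nabla\an{\nabla f,\nabla g}=N_f\nabla g,\qquad L\an{\nabla f,\nabla g}={\rm tr}(N_fN_g).
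\label{boch}
\end{equation}

The function $f=|\nabla\ell|^2/\ell$ is smooth on $X$, equals 1 where $\ell=0$, and has $\limsup f\le1$ at infinity, since the entries of $\d\ell$ lie in $[0,1]$. At a maximum with $f>1$, equation \eqref{boch} would give $N_\ell\nabla\ell=f\nabla\ell$, and so $\ell Lf=|N_\ell|^2-f\ge f^2-f>0$. Thus $f\le1$.

Now put
\[
S=p+q,\qquad Q=pq,\qquad\sigma=\log(p/q),\qquad W=S-Q|\nabla\sigma|^2 .
\]
We claim that
\begin{equation}
LW-\frac SQ\,W=-\frac{W^2}{2Q}-Q\Bigl(|N_\sigma|^2+\tfrac12(L\sigma)^2\Bigr).
\label{Weq}
\end{equation}
To see this set $U=\nabla Q$, $V=q\nabla p-p\nabla q$ and $N=qN_p-pN_q$. Expand $|V|^2$ and use \eqref{boch} and $Lp=Lq=1$. The terms of $L|V|^2$ linear in $N_p,N_q$ cancel by symmetry, and we find
\begin{align*}
\nabla|V|^2&=NV+Q^{-1}\bigl(|V|^2U-\an{U,V}V\bigr),\\
L|V|^2&=|N|^2+Q^{-1}\bigl(S|V|^2-(q-p)\an{U,V}\bigr)+Q^{-2}\bigl(|U|^2|V|^2-\an{U,V}^2\bigr),\\
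LQ&=S+\bigl(|U|^2-|V|^2\bigr)/2Q,\\
QN_\sigma&=N-(U\otimes V+V\otimes U)/2Q,\qquad QL\sigma=q-p-\an{U,V}/Q.
\end{align*}
The quotient rule then gives
\[
Q\,L\bigl(|V|^2/Q\bigr)=Q^2|N_\sigma|^2+\tfrac12Q^2(L\sigma)^2+\tfrac12\bigl(|V|^4/Q^2-(q-p)^2\bigr).
\]
As $|V|^2/Q=S-W$ and $QLS=\frac12(S^2-(q-p)^2)$, this is \eqref{Weq}.

Finally,
\[
W=q\bigl(1-|\nabla p|^2/p\bigr)+p\bigl(1-|\nabla q|^2/q\bigr)+2\an{\nabla p,\nabla q}.
\]
So $W$ is smooth and vanishes where $Q=0$. Also $W\ge-o(S)$ at infinity, since $\d p,\d q$ have nonnegative entries and $S$ is comparable to $|x|$. Both $W$ and $S$ are supersolutions of $L-S/Q$. By the maximum principle $W+\delta S\ge0$ for every $\delta>0$. Thus $W\ge0$, which proves Theorem \ref{ineq}.

\section{The boundary of the K\"ahler cone}

\begin{dfn} A {\it model polyhedron} $P_M\subset\R^m$ is the product of an orthant, with coordinates $x'$, and one of the following polyhedra of dimension $n\ge3$, in which all variables are nonnegative.
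\begin{itemize}
\item[(I)] $p_0+\cdots+p_k=1+b_1\ell_1+\cdots+b_l\ell_l$, where $k\ge1$, $n=k+l$, and the $b_j$ are positive integers with sum $k+1$.
\item[(II)] $p_0+p_1+2\ell_1=1+4\ell_2$. Here $k=1$ and $n=3$.
\end{itemize}
Put $p=p_0$ and $q=p_1$. Let $e$ be the vector with $\partial_ep=1$ and $\partial_eq=-1$ along which the other variables are constant. We write $f_e=\partial_ef$, and understand $0\cdot P_M$ to be the asymptotic cone of $P_M$.
\end{dfn}

\begin{lem} Let\/ $X$ be as in Theorem \ref{main}. There is a model polyhedron $P_M$ and an affine family of classes $c(t,t')$, which are K\"ahler for small\/ $t>0$ and\/ $0<t'\le t^2$, with the following properties. After translation, and in a fixed neighbourhood of\/ $0$, the polyhedron $P(t,0)$ is $tP_M$, with the same facet functions. There $P(t,t')$ is obtained from $P(t,0)$ by imposing at most one more inequality $\ell\ge0$, with\/ $\ell_e=0$. The function $p$ belongs to a compact divisor.
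\label{wall}
\end{lem}

\begin{proof} We use toric Mori theory \cite{Reid}, \cite[\S15.4]{CLS}. An extremal ray of a simplicial toric variety projective over $\C^m/G$ gives a relation $\sum_0^ka_iv_i=\sum_1^lb_jw_j$ between generators, with positive coefficients. Together with $m-k-l$ further generators these span a maximal cone of the contraction, and the original fan divides this cone into the cones omitting one $v_i$. For $X$ itself, smoothness and crepancy give $a_i=1$ and $\sum b_j=k+1$.

Suppose that some extremal ray has $k+l\ge3$. Approaching an interior point of its wall gives type (I), with no dependence on $t'$. If all the $v_i$ were basis vectors then $k+1=m$, as otherwise the $w_j$ would lie on a proper face of the orthant, and then $X$ would be Calabi's resolution. So we may take $v_0$ interior.

Otherwise every extremal relation is $v_0+v_1=2w$. Call $w$ its {\it centre} and $v_0,v_1$ its {\it ends}. The centre is interior, and so is at least one end, since $m\ge3$. Every interior $w$ is a centre, because its divisor $D_w$ is not nef. We shall find a face of $\K$ on which exactly two rays $R,R'$ vanish. Contracting $R$ removes its centre and leaves a simplicial fan, on which $R'$ is extremal, and the parameters $t',t$ measure these two contractions.

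If several rays have centre $w$, choose a K\"ahler class $A$ for which exactly two of their curves have least area. This is possible because each curve is smallest near its own wall, and no three of the classes are collinear. Then $A+aD_w$ gives the face for some $a>0$. After contracting $R$, the relation of $R'$ is $v_0+v_1=v_2+v_3$, which is of type (I).

In the remaining case each interior vector has just one relation. There are interior $w,w'$ such that $w$ is an end for $w'$, but $w'$ is not an end for $w$. For otherwise we could continue an arithmetic progression in both directions until it reached two basis vectors, and the segment between these contains no interior vector. Let $R,R'$ be $v_0+v_1=2w$ and $w+v_2=2w'$. Here $v_2\ne v_0,v_1$, as $w$ spans a cone of the fan with each of $v_0,v_1$. A class $A+aD_w+a'D_{w'}$ with $a,a'>0$ gives the face. After contracting $R$ the relation is $v_0+v_1+2v_2=4w'$, which is of type (II).
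\end{proof}

\subsection{The model metrics}

We take the flat metric on the factor $\C^{m-n}$ with moment map $x'$, and describe the other factor $M$ as in \cite{ACG,ApRo}. Divide its facet functions into groups numbered $a=0,\ldots,s$, where group 0 is $\{p_0,\ldots,p_k\}$. Let group $a$ have $d_a+1$ members, with sum $\mu_a$. We attach a number $\beta_a$ to each group, with $\beta_0=0$, and define monic polynomials $F_1,\ldots,F_s$ of degree $n$.

In type (I), let $h_i$ be the complete symmetric polynomials of $\gamma_1,\ldots,\gamma_l>0$. The logarithmic gradient of $h_{k+1}$ maps onto the interior of its Newton simplex, so we can choose $\gamma$ with $\partial\log h_{k+1}/\partial\log\gamma_j=b_j$, and scale it so that $h_k=h_{k+1}$. Let $\beta_1<\cdots<\beta_s$ be the distinct values of $1/\gamma_j$, and group the $\ell_j$ accordingly. Take every $F_j$ equal to
\[
F(\tau)=h_k^{-1}\prod_{j=1}^l(\tau-1/\gamma_j)\sum_{i=0}^kh_i\tau^i=F(0)\bigl(1-h_{k+1}\tau^{k+1}+\cdots\bigr),
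\]
and let $\beta_1\le\xi_1\le\beta_2\le\cdots\le\beta_s\le\xi_s$.

In type (II) take $s=2$, $\beta_1=\frac12$, $\beta_2=1$, $F_1=\tau^3-\frac12\tau^2$ and $F_2=F_1-\frac12$. Let $0\le\xi_1\le\frac12$ and $\xi_2\ge1$.

In both cases put $\varpi(\tau)=\prod_a(\tau-\beta_a)^{d_a}$ and $\Pi(\tau)=\prod_j(\tau-\xi_j)$. Then $F_j'/\varpi$ is a polynomial of degree $s-1$ independent of $j$. Write its value at $\beta_a$ as $(d_a+1)A_a$, and define $\mu_a=-\Pi(\beta_a)/A_a$. Interpolating $\Pi$ at $\beta_1,\ldots,\beta_s$ and evaluating at 0 gives the relation defining $P_M$. In type (I) this uses $\partial h_{k+1}/\partial\gamma_j=\sum_{i\le k}h_i\gamma_j^{k-i}$. Set
\[
D^2u_M=\sum_j\frac{\Pi'(\xi_j)\varpi(\xi_j)}{F_j(\xi_j)}\,\d\xi_j^2+\sum_a\Bigl(\sum_{\ell\text{ in group }a}\frac{\d\ell^2}{\ell}-\frac{\d\mu_a^2}{\mu_a}\Bigr).
\]
The first sum is the Hessian of $-\sum_j\int^{\xi_j}\Pi\varpi/F_j$. As in \cite{ApRo}, this defines a complete toric K\"ahler metric on the orbifold $M$. As $\xi_s\to\infty$ it is asymptotic to a cone over a compact orbifold. Its Laplacian is
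\begin{equation}
L=\sum_j\frac{T_j}{\Pi'(\xi_j)},\qquad T_j=\frac1{\varpi(\xi_j)}\,\partial_{\xi_j}F_j(\xi_j)\partial_{\xi_j}+\sum_a\frac{A_a\Delta_a}{\xi_j-\beta_a},
\label{sep}
\end{equation}
where $\Delta_a$ is the Laplacian of $\mathbb{CP}^{d_a}$, with eigenvalues $-\nu_a(\nu_a+d_a)$ for integers $\nu_a\ge0$. Lagrange interpolation gives $L\,\Pi(\tau)=-F_j'(\tau)/\varpi(\tau)$. Hence $L\ell=1$ for every facet function, and the metric is Ricci-flat.

We have $\partial_eu_M=\sigma$ up to a constant, so $W=0$ on the model. Also
\begin{equation}
(L-S/Q)Q=2Q\mu_0^{-2}\bigl(|\nabla\mu_0|^2-\mu_0\bigr),\qquad(L-S/Q)(QS)=6Q|\nabla S|^2/S.
\label{bar}
\end{equation}
In type (I), the residue theorem for $F/(\tau^2\varpi\Pi)$ gives
\begin{equation}
1-|\nabla\mu_0|^2/\mu_0=h_{k+1}\bigl(\xi_1^{-1},\ldots,\xi_s^{-1},\gamma'\bigr)/h_{k+1}(\gamma),
\label{res}
\end{equation}
where $\gamma'$ consists of $d_a$ copies of $1/\beta_a$ for each $a\ge1$.

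\subsection{Harmonic functions on the models}

Call a locally bounded function $h$ on $P_M$ {\it harmonic of weight} $j$ if $Lh=j^2Sh/4Q$ in the interior. Then $h{\rm e}^{ij\theta}$ is a smooth harmonic function on $M\times\C^{m-n}$, where $\theta$ is the argument of the character $e$, and $h/Q^{j/2}$ is smooth. Define
\[
\cC\psi=\psi-(Q^2\psi_e)_e/2Q,\qquad\cC'(\psi_e)=(\cC\psi)_e .
\]
These operators act along the segments parallel to $e$, and do not involve $\xi_s$. They are injective on smooth functions, because $\cC1=1$ and $\int Q\psi\,\cC\psi=\int Q\psi^2+\frac12Q^2\psi_e^2$ on each segment.

A {\it radial line} is a line in the interior of $P_M$ on which $\xi_1,\ldots,\xi_{s-1}$, $x'$ and the ratios within each group are fixed. Call a function or 1-form {\it radially Liouvillian} if on every radial line all its components are Liouvillian functions of $\xi_s$.

\begin{prop} {\rm(a)} Suppose $Q^{1/2}\psi$ is harmonic of weight\/ $1$ and is $O(|x|^a)$ for some $a<2$. If\/ $\d(\cC\psi)$ is radially Liouvillian, then $\psi$ is constant.

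{\rm(b)} Suppose $Q\kappa\ge0$ is harmonic of weight\/ $2$. If\/ $\cC'\kappa$ is radially Liouvillian, then $\kappa=0$.
\label{ode}
\end{prop}

\begin{proof} Let $h$ be $Q^{1/2}\psi$ or $Q\kappa$. In case (b), $h$ also has polynomial growth. Indeed, the gradient estimate gives $|\nabla\log h|\le C(\min\ell)^{-1/2}$, and $D^2u_M\le C\sum\d\ell^2/\ell$. Integrating in the direction $\one$ and then back to a fixed point gives $h\le C(1+|x|)^C(\min\ell)^{-C}$. Since $h$ is subharmonic, the mean value inequality with a small exponent \cite{LiSc} removes the last factor.

Differentiation along $\C^{m-n}$ lowers the growth of a harmonic function, so $h$ is a polynomial in $x'$. Its leading coefficient along a generic ray of the orthant is harmonic on $M$, and is a finite linear combination of restrictions of $h$. So it satisfies the same hypotheses, and it suffices to treat $M$. In (a), once this coefficient is a multiple of $Q^{1/2}$, the bound $a<2$ shows that $h$ has degree 0 in $x'$.

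By \eqref{sep} we have $\Pi'(\xi_s)L=\varpi^{-1}\partial_{\xi_s}F_s\partial_{\xi_s}-\mathcal D(\xi_s)$, where
\[
\mathcal D(\tau)=\sum_{j<s}\ \prod_{i<s,\,i\ne j}\frac{\tau-\xi_i}{\xi_j-\xi_i}\;T_j-\sum_a\frac{A_a\Delta_a}{\tau-\beta_a}.
\]
For $\tau>\beta_s$ these are elliptic operators on the compact level set of $\xi_s$, symmetric for a measure independent of $\tau$. They commute, by St\"ackel's construction, as the $T_j$ act in separate variables. So functions of the given weight have a basis of joint eigenfunctions $Y_\alpha$, and $h=\sum g_\alpha(\xi_s)Y_\alpha$, where
\begin{equation}
(F_sg_\alpha')'=\varpi(\tau)\Bigl(R_\alpha(\tau)+\sum_a\frac{A_a\nu_a(\nu_a+d_a)}{\tau-\beta_a}\Bigr)g_\alpha
\label{fuchs}
\end{equation}
and $R_\alpha$ is a polynomial of degree at most $s-2$. This equation is Fuchsian. Its growth exponents at infinity are $\lambda_\alpha$ and $1-n-\lambda_\alpha$, where $\lambda_\alpha(\lambda_\alpha+n-1)$ is the eigenvalue on the link. A decaying term is zero by the maximum principle. So each nonzero $g_\alpha$ grows like $\tau^{\lambda_\alpha}$, and the sum is finite.

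We claim that {\it if \eqref{fuchs} has a nonzero Liouvillian solution then it has a nonzero rational solution, and so $\lambda_\alpha\in\Z$.} In type (I), Rolle's Theorem places the roots of $F'/\varpi$ strictly between consecutive $\beta_a$ with $a\ge1$, where $F\ne0$. So the only multiple roots of $F$ are among these $\beta_a$, where the exponents are the integers $\nu_a$ and $-\nu_a-d_a$, and $F$ has at least $k$ simple roots. In type (II) all roots of $F_2$ are simple. At a simple root both exponents are 0, so the monodromy is unipotent and nontrivial. If there is a Liouvillian solution, the identity component of the Galois group is solvable \cite[\S1.5]{PuSi}. It contains this unipotent element, so it preserves exactly one line, and the whole group preserves this line. The corresponding solution has rational logarithmic derivative and integer exponents, so it is rational.

In (a) the lowest mode is $Q^{1/2}=\xi_sY_0$, as this is positive. Every other mode occurring in $h$ has $1<\lambda_\alpha<2$. The functions $\cC(Y_\alpha/Y_0)$ for $\alpha\ne0$ are independent modulo constants. Evaluating tangential derivatives of $\cC\psi$ on finitely many radial lines shows that these $g_\alpha$ are Liouvillian. So they vanish, and $\psi$ is constant.

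In (b) suppose $h\ne0$. The lowest eigenfunction $Y_0$ is positive, so $g_0\ne0$, and $g_0$ is Liouvillian in the same way. Pair \eqref{bar} with $Y_0$ on the asymptotic cone. The second equation gives $\lambda_0<3$. In type (I) with $l\ge2$ the right side of \eqref{res} stays positive as $\xi_s\to\infty$, so the first gives $\lambda_0>2$, contradicting the claim. In type (I) with $l=1$, and in type (II), we have $Y_0=Q/\xi_s^2$, and \eqref{fuchs} reads
\[
\bigl((\tau^n-1)g'\bigr)'=2(n+1)\tau^{n-2}g\quad\text{or}\quad\bigl((\tau^3-\tfrac12\tau^2-\tfrac12)g'\bigr)'=(8\tau-3)g .
\]
A rational solution would be a quadratic polynomial. The first equation gives $g''(0)=0$, as $n\ge3$. In the second, the coefficients of $\tau^2$ and $\tau$ force $g$ to be a multiple of $\tau^2$, and then the constant terms disagree.
\end{proof}

\section{Analysis near the boundary}

Fix the family of Lemma \ref{wall}. For $t\le r\le1$, the {\it rescaling} of the metric in $c(t,t')$ has polyhedron $r^{-1}P(t,t')$ and potential $r^{-1}u(rx)$. We add an affine function so that \eqref{MA} holds. Write $B_R$ for the part of the polyhedron where $|x|\le R$, using a norm for which the vertices of $P_M$ lie in $B_{1/2}$. Averages are for Lebesgue measure, and constants are independent of $t,t',r$.

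\begin{lem} {\rm(a)} For $\alpha>0$ and\/ $R\ge1$, a bounded subharmonic function $f\ge0$ on the interior of\/ $B_{CR}$ satisfies $\sup_{B_R}f^\alpha\le C_\alpha\avg_{B_{CR}}f^\alpha$.

{\rm(b)} On $B_R$ we have $C_R^{-1}\le D^2u\le C_R\,{\rm dist}(x,\partial P)^{-C}$.
\label{comp}
\end{lem}

\begin{proof} Theorem \ref{ineq} gives $H\le C(1+|x|)$. This is the lower bound in (b), and shows that $\sqrt{1+|x|}$ is uniformly Lipschitz. By Bishop--Gromov, every ball has volume ratio at least $1/|G|$. The preimage of $B_{CR}$ has volume $O(R^m)$, so it contains a bounded number of disjoint balls of radius $\sqrt R$. Hence the connected preimage of $B_R$ has diameter $O(\sqrt R)$. Thus the sets $B_R$ are comparable to geodesic balls. Bounded subharmonic functions extend across divisors, so (a) is the mean value inequality of Li and Schoen \cite{LiSc}.

Next consider a sequence of rescalings, and a ball lying over a fixed compact subset of the interior. By Cheeger--Colding \cite{ChCo2} and Anderson \cite{Ande}, a subsequence converges smoothly on some smaller ball. The limiting moment map pushes the volume forward to an absolutely continuous measure, so by Sard's Theorem it has rank $m$ somewhere. Therefore $f=\log\det H$ is uniformly bounded below at some point of that set.

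Now $f=\one\cdot y$ is subharmonic on $X$ and bounded above on $B_R$. So the weak Harnack inequality bounds $\avg|f|^\alpha$ for small $\alpha$. Consider $\sum\log\ell-f$, summed over the facets meeting $B_{CR}$. It is smooth over $B_{CR}$, and subharmonic by Theorem \ref{ineq}. So (a) bounds it above on $B_R$. Thus $\det H\ge C_R^{-1}\prod\ell$, which gives (b).
\end{proof}

By (b), the Evans--Krylov estimates and analytic regularity, any sequence of rescalings has a subsequence whose potentials converge, modulo affine functions, on complex neighbourhoods of compact subsets of the interior. Call the result a {\it limit solution}. Limits and blow-downs of limit solutions with $r\to0$ are again limit solutions. The conclusions of Lemma \ref{comp} also hold for the models.

\begin{cor} Let each of\/ $u,u'$ be a limit solution or a model potential, on the same polyhedron. Then for small\/ $\alpha>0$ and all\/ $R\ge1$,
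\[
\sup_{B_R}|u-u'|^\alpha\le C\avg_{B_{CR}}|u-u'|^\alpha .
\]
\label{diff}
\end{cor}

\begin{proof} Let $u_j\to u$ be rescalings, or take $u_j=u$ for a model. The function $u'(x+\delta\one)$ solves \eqref{MA}, and is smooth on $B_{CR}$ for large $j$. As \eqref{MA} is concave, $u'(x+\delta\one)-u_j$ is subharmonic for the metric of $u_j$. Apply Lemma \ref{comp}(a) to its positive part, and let $j\to\infty$ and $\delta\to0$. The integrals converge for small $\alpha$ by (b). Then exchange $u$ and $u'$.
\end{proof}

\begin{prop} A limit solution with\/ $r\to0$ and\/ $t/r\to\vartheta$ is the model metric scaled by $\vartheta$. When $\vartheta=0$ it is the asymptotic cone of the model.
\label{liou}
\end{prop}

\begin{proof} First we identify any blow-down of the limit solution. By monotonicity of volume ratios, it is a limit of rescalings which are almost volume cones about a fixed point of $T^m$. Cheeger and Colding \cite[\S4]{ChCo1} give uniformly Lipschitz functions on these whose Hessians tend to the metric in $L^2$. Averaging over $T^m$ and passing to the limit gives an invariant function $\rho$ with holomorphic gradient and $N_\rho={\rm Id}$. That is, $\d\rho=\xi$ is constant and $H\xi=x-x_0$. Since $\an{\nabla\rho,\nabla\ell}=O(\sqrt\ell)$, the point $x_0$ lies on every facet, so $x_0=0$.

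Thus $H$ is homogeneous of degree 1, we may take $\phi=\rho=\xi\cdot x$, and $\xi\cdot\one=m$. The segment from 0 to $x$ has length $2\sqrt\rho$, so $\Sigma=\{\rho=1\}$ is compact. The map $x\mapsto y$ is onto $\R^m$, since $\det H\to0$ at the boundary and $u$ is superlinear. On the hyperplane $\one\cdot y=0$ the convex function $\chi=m\log\phi$ satisfies $\det D^2\chi=C{\rm e}^{-\chi}$, and its gradient image is the projection of $m\Sigma$ along $\one$.

By Cordero-Erausquin and Klartag \cite[Prop.~1, Th.~2]{CoKl}, this image has barycentre 0 and determines $\chi$ up to translations and constants. The barycentre condition says that $\xi$ is a critical point of the strictly convex function $\int{\rm e}^{-\xi\cdot x}\d x$ on $\{\xi\cdot\one=m\}$, so it determines $\xi$. Therefore the blow-down is the asymptotic cone of the model.

On this cone the Laplacian $\Delta_\Sigma$ of $\Sigma$ has discrete spectrum, as the link is the join of a compact orbifold and a sphere. The facets have capacity zero, so bounded harmonic functions have eigenfunction expansions. The Brascamp--Lieb inequality \cite{BrLi} for ${\rm e}^{-\chi}$, with its case of equality, says that the first positive eigenvalue of $-\Delta_\Sigma$ is $m$, and that its eigenfunctions are linear in $x$. So there is $\gamma>0$ such that every invariant harmonic function bounded by 1 on $B_1$ is within $C\theta^{1+\gamma}$, in mean square on $B_\theta$, of a harmonic affine function.

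Let $u'$ be the scaled model potential, and put $D(R)=R^{-1}\inf_f\sup_{B_R}|u-u'-f|$, over affine $f$ with $\partial_\one f=0$. By the above and Corollary \ref{diff}, $D(R)\to0$ as $R\to\infty$. If $D(R)>0$, rescale a minimizing difference by $R$ and divide by $D(R)$. The result is bounded by 1 on $B_1$, and solves a linear elliptic equation whose coefficients tend to those of $L$ on the cone. So as $R\to\infty$ it subconverges to a bounded harmonic function. Corollary \ref{diff} now gives $D(\theta R)\le C\theta^\gamma D(R)\le\frac12D(R)$ for a fixed small $\theta$ and all large $R$. Iterating from infinity gives $D=0$.
\end{proof}

\begin{prop} There exist\/ $a'<3$, $C>0$ and a compact subset of the interior of\/ $P_M$ such that, for small\/ $t$, the rescaling with\/ $r=t$ has $W\ge C^{-1}t^{a'-1}$ at some point of this subset.
\label{lower}
\end{prop}

\begin{proof} First, $W>0$ on the interior for every limit solution with $r=1$. Otherwise $W\equiv0$ by the strong maximum principle, and $N_\sigma=0$ by \eqref{Weq}. Then $e'=H\,\d\sigma$ is a constant vector, and $W=0$ gives $\partial_{e'}p=1$ and $\partial_{e'}q=-1$. But $(e'_i)^2\le x_i(1/p+1/q)$, so $e_i'=0$ unless $x_i=q$. As $\d p$ and $\d q$ have nonnegative entries, this is impossible.

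On the cone, $QS$ has degree 3 and is a strict subsolution by \eqref{bar}. So the lowest eigenvalue of $-\Delta_\Sigma+S/Q$ is less than $3(m+2)$. Since $\partial\Sigma$ has capacity zero, the same holds with Dirichlet conditions on some smooth domain $\Sigma'$ compactly contained in the interior. Write that eigenvalue as $\lambda(\lambda+m-1)$, let $Y>0$ be its eigenfunction, and choose $a'\in(\lambda,3)$.

On the part of the cone over $\Sigma'$ where $R^{-2}<\rho<1$, solve $(L-S/Q)\Phi=0$ with $\Phi=Y$ on $\rho=1$, and $\Phi=0$ on the rest of the boundary. For large fixed $R$, separation of variables gives $\Phi\ge2R^{-a'}Y$ on $\rho=1/R$. Without the factor 2, this persists under small smooth changes of the operator.

By Proposition \ref{liou} there is $r_1>0$ such that this applies to all rescalings with $Ct\le r\le r_1$. So for the unscaled metric, the maximum principle shows that $W\ge AY$ on $\rho=r$ implies $W\ge R^{-a'}AY$ on $\rho=r/R$. The first paragraph gives a uniform $A>0$ at $r=r_1$. Iterating down to $r$ comparable to $t$ gives $W\ge C^{-1}t^{a'}Y$ there, and rescaling divides $W$ by~$t$.
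\end{proof}

\section{Limits of metrics in closed form}

\begin{lem} Let\/ $f_j$ be Liouvillian holomorphic functions on a disc, which all satisfy exactly the same algebraic differential equations over $\Q(\tau)$. If\/ $\lambda_j\in\C$ and\/ $\lambda_jf_j\to f$ uniformly, then $f$ is Liouvillian.
\label{spec}
\end{lem}

\begin{proof} Call a differential field $E\supset\Q(\tau)$ {\it good} if it lies in a field obtained from $\Q(\tau)$ in finitely many steps, each adjoining a solution of an equation $\theta'=a\theta+b$ and taking the algebraic closure. Constants may be adjoined in this way.

If $E$ is good, these steps can be taken inside $\bar E$. For suppose that $k\subsetneq\bar E$ is an algebraically closed differential subfield containing $\tau$ and the constants. Srinivasan \cite{Srin} proves that any differential field strictly containing $k$ and lying in a Liouvillian extension of $k$ has an element $z\notin k$ solving a homogeneous linear equation over $k$. The minimal such operator has connected solvable Galois group, so it is a product of first order factors. Applying these to $z$ in turn gives $\theta\in\bar E\setminus k$ with $\theta'=a\theta+b$ over $k$. In particular, a holomorphic function generates a good field exactly when it is Liouvillian.

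Next suppose $E$ is good, and $v$ is a valuation on $E$, nonnegative on $\Q[\tau]$, with $v(z')\ge v(z)$ for all $z$. We claim that the residue field is good. Extend $v$ to $\bar E$. The derivation still preserves the valuation ring and its maximal ideal \cite[Lem.~4.4.2, Prop.~6.2.1]{ADH}. Consider a step $k\subset\overline{k(\theta)}$, with $k$ algebraically closed. If the residue field grows, then some $\theta_1=(\theta-b)/c$ with $b,c\in k$ has transcendental residue. We have $\theta_1'=a_1\theta_1+b_1$ with $a_1,b_1\in k$, and $\min(v(a_1),v(b_1))=v(\theta_1')\ge0$. So the residue of $\theta_1$ solves an equation of the same kind, which proves the claim.

Fix a nonprincipal ultrafilter, and let $A$ be the differential ring generated over $\Q[\tau]$ by $(\lambda_jf_j)$ in the ultrapower of the holomorphic functions. Its fraction field is good, since $(f_j)$ generates a field isomorphic to that of $f_1$ and $(\lambda_j)$ is constant. Let $\mathfrak p$ be the kernel of the limit map. We must show that $A/\mathfrak p$ has good fraction field.

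For $0\ne z\in A$ put $N_j(z)=\max(1,-\log\sup|z_j|)$, with the supremum over a fixed smaller disc. Fix $0\ne z_0\in\mathfrak p$, so that $N_j(z_0)\to\infty$. Let $U_z\le0$ be the subharmonic $L^1_{\rm loc}$ limit of $N_j(z_0)^{-1}\log|z_j|$, allowing $U_z\equiv-\infty$. Cauchy's estimate and Hartogs' Lemma give
\[
U_{zw}=U_z+U_w,\qquad U_{z+w}\le\max(U_z,U_w),\qquad U_{z'}\le U_z.
\]
Moreover $U_z\equiv-\infty$ exactly when $N_j(z)/N_j(z_0)\to\infty$. If this ratio tends to 0 then $U_z\equiv0$, and otherwise $U_z<0$ everywhere. Thus $\mathfrak q_-=\{U_z\equiv-\infty\}$ and $\mathfrak q_+=\{U_z\not\equiv0\}$ are distinct prime differential ideals.

As $A$ is countable, there is a point $\tau_0$ where $U_z$ is finite for all $z\notin\mathfrak q_-$. Then $v(z)=-U_z(\tau_0)$ is a valuation on $A/\mathfrak q_-$ as in the claim, with centre $\mathfrak q_+$. So goodness passes from $\mathfrak q_-$ to $\mathfrak q_+$. Since $A$ has finite transcendence degree, the $N_j(z_0)$ have only finitely many orders of growth. Taking these in decreasing order leads from the zero ideal to $\mathfrak p$.
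\end{proof}

Now put $\Theta=1/u_{ee}$, and define a 1-form, invariant under rescaling, by
\[
\Xi=(1-\Theta_e^2)\,\d u_e+2\,\d\Theta_e .
\]
Its components are rational in $H$ and its derivatives, in either $x$ or $y$. If $u_e=\sigma$ then $\Theta=Q/S$ and $\Xi=0$. If $u_e=\sigma+\psi$, then to first order in $\psi$ we have
\begin{equation}
\Xi=4QS^{-2}\,\d(\cC\psi),\qquad\Xi(e)=4QS^{-2}\,\cC'(\psi_e).
\label{lin}
\end{equation}
Note that $\Xi(e)$ depends on $\psi$ only through $\psi_e$.

\begin{prop} Suppose Theorem \ref{main} fails for $X$. Take rescalings converging to the model, and constants $\lambda_j$ such that\/ $\lambda_j\Xi_j$, or $\lambda_j\Xi_j(e)$, converges on complex neighbourhoods of compact subsets of the interior. Then the limit is radially Liouvillian.
\label{limit}
\end{prop}

\begin{proof} The metric depends analytically on $c\in\K$. This follows from the analytic implicit function theorem, since each class in $H^2(X,\R)$ has a compactly-supported $(1,1)$-representative and the Laplacian is invertible on weighted H\"older spaces \cite[\S4--\S5]{Joyc}. By hypothesis, one of the conditions of Definition \ref{closed} holds on a set $Z\subset\K$ lying in no countable union of proper analytic subsets.

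Suppose it is (a). The complex structure is algebraic in the given coordinates, since it is determined up to sign by the holonomy algebra $\mathfrak{su}(m)$, which is spanned by the covariant derivatives of the curvature. So $H$ and its $y$-derivatives are algebraic. They are functions of $m$ variables, so any $m+1$ of the components of $H$ and $\Xi$ satisfy a polynomial relation. Having such relations of degree at most $d$ is an analytic condition on $c$, so for some $d$ it holds on all of $\K$. It is preserved by multiplying the components by constants and, normalizing the coefficients, by limits. On the model $H$ is algebraic in $x$, and $m$ of its components are independent, as one sees near a vertex. So the limit is algebraic in $x$.

Suppose it is (b). Let $y_0(\tau)$ be a piece of a radial line in the $y$-coordinates of the model. It is Liouvillian, as $D^2u_M$ is algebraic. Let $f(\tau;c,a)$ be the chosen component of $\Xi$, for the class $c$, at the point $y_0(\tau)+a$. Each differential polynomial over $\Q(\tau)$ annihilates $f$ on an analytic subset of $\K\times\R^m$. Call $(c,a)$ {\it generic} if it lies in none of these subsets which are proper. We can choose a generic $(c,a)$ with $c\in Z$ such that the curve meets the open set on which (b) holds. So $f$ is Liouvillian for this pair, and hence for every generic pair.

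The restriction of our limit to the radial line is the uniform limit, on a disc, of constant multiples of $f(\tau;c_j,a_j)$ for suitable $a_j$. Generic pairs are dense, so we may perturb $(c_j,a_j)$ to be generic, and Lemma \ref{spec} applies. For (c) the argument is the same, using the family of all line segments in the interiors of the polyhedra.
\end{proof}

\section{The proof of Theorem \ref{main}}

Suppose the theorem fails for $X$, and put $\psi=u_e-\sigma$. By Lemma \ref{wall}, $\psi$ is smooth up to the boundary in a fixed neighbourhood of 0. As $H\,\d\psi=e-H\,\d\sigma$ and $Lp=Lq=1$, we have
\begin{equation}
\dv(QH\,\d\psi)=0,\qquad W=Q\bigl(\psi_e-|\nabla\psi|^2\bigr).
\label{psi}
\end{equation}
The first equation says that $h=Q^{1/2}\psi$ satisfies $Lh=(S+W)h/4Q$. In particular $|h|$ is subharmonic.

\begin{lem} Let\/ $\omega(r)=\inf_{A\in\R}\sup_{B_r}Q^{1/2}|\psi-A|$ for the unscaled metric. There is $r_0>0$ such that for each\/ $a<2$ we have $\omega(r)\le C_ar^a$ whenever $t\le r\le r_0$.
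\label{upper}
\end{lem}

\begin{proof} Lemma \ref{comp} bounds $\omega(r_0)$ for small $r_0$. We may assume that $a>1$, and that $a(a+m-1)$ is not an eigenvalue of $-\Delta_\Sigma+S/4Q$. If the estimate fails along a sequence of classes, choose $r_j$ maximizing $\omega(r)/r^a$. Then $r_j\to0$, and we may suppose $t_j/r_j\to\vartheta$.

Rescale by $r_j$ and divide $Q^{1/2}(\psi-A_j)$ by $\omega(r_j)$, where $A_j$ attains the infimum. Comparing the best constants at dyadic scales bounds this function by $CR^a$ on $B_R$, for $1\le R\le r_0/r_j$. By Proposition \ref{liou} it subconverges to a harmonic function $Q^{1/2}\psi_0$ of weight 1 on $\vartheta P_M$. Here $\psi_0$ is not constant, as otherwise Lemma \ref{comp}(a) would contradict the normalization.

If $\vartheta=0$, the coefficient of each eigenfunction on $\Sigma$ other than $Q^{1/2}$ is $O(\rho^a)$ both as $\rho\to0$ and as $\rho\to\infty$. By the choice of $a$ it is zero, so $\psi_0$ is constant. If $\vartheta>0$, then $\d(\cC\psi_0)$ is radially Liouvillian by \eqref{lin} and Proposition \ref{limit}, and $\psi_0$ is constant by Proposition \ref{ode}(a). Both cases give a contradiction.
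\end{proof}

For each small $t$, rescale with $r=t$ and take a limit solution $u_t$ as $t'\to0$. Its polyhedron agrees with $P_M$ on $B_{r_0/t}$, and Proposition \ref{lower} and Lemma \ref{upper} pass to this limit. By Proposition \ref{liou} and the proof of Corollary \ref{diff}, $u_t\to u_M$ uniformly on each $B_R$ as $t\to0$.

This convergence is smooth up to the boundary. To see this, take the facet functions at a vertex of $P_M$ as coordinates, and regard the Legendre transform of $u_t$ as a function of $\zeta\in\C^m$, with $y_i=\log|\zeta_i|^2$. It is a continuous plurisubharmonic function with constant Monge--Amp\`ere density, and hence a viscosity solution. It converges locally uniformly to the smooth potential of the model. Savin's small perturbation theorem \cite{Savi} shows that it is smooth on any given compact set for small $t$, and converges smoothly.

In such a chart, $Q^{-j}\dv(Q^jH\,\d\,\cdot)$ becomes a smooth elliptic operator, acting on invariant functions, when we replace the coordinates $\zeta_i$ belonging to $p$ and $q$ by vectors in $\C^{j+1}$. So Schauder estimates and the Harnack inequality hold for it up to the boundary, uniformly in $t$.

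Choose $a<2$ with $2(a-1)>a'-1$, where $a'<3$ comes from Proposition \ref{lower}. By Lemma \ref{upper} and \eqref{psi}, all derivatives of $\psi$ are $O(t^{a-1})$ on each $B_R$. Put $\kappa=W/Q=\psi_e-|\nabla\psi|^2$, which is nonnegative by Theorem \ref{ineq}. Since $N_\sigma=-N_\psi$, equation \eqref{Weq} becomes
\[
Q^{-2}\dv(Q^2H\,\d\kappa)+\frac{2\an{\nabla p,\nabla q}}{Q}\,\kappa=-\tfrac12\kappa^2-|N_\psi|^2-\tfrac12(L\psi)^2=O(t^{2a-2}),
\]
and the coefficient of $\kappa$ is smooth. Let $\delta_t$ be the maximum of $\kappa$ on the compact set of Proposition \ref{lower}. Then $\delta_t\ge C^{-1}t^{a'-1}$, so $t^{2a-2}=o(\delta_t)$.

By the Harnack inequality, $\kappa/\delta_t$ subconverges to a smooth function $\kappa_0\ge0$ on $P_M$, not identically zero, and $Q\kappa_0$ is harmonic of weight 2. Also $\psi_e/\delta_t\to\kappa_0$. By analytic regularity these limits hold on complex neighbourhoods of compact subsets of the interior. So \eqref{lin} gives
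\[
\Xi(e)/\delta_t\to4QS^{-2}\,\cC'\kappa_0 .
\]
Taking $t'$ small enough for each $t$, the same limit is attained by rescalings of smooth metrics on $X$. Proposition \ref{limit} therefore shows that $\cC'\kappa_0$ is radially Liouvillian. This contradicts Proposition \ref{ode}(b), and Theorem \ref{main} is proved.

\begin{thebibliography}{99}\small
\bibitem{Ande} M.T. Anderson, {\it Convergence and rigidity of manifolds under Ricci curvature bounds}, Invent. Math. 102 (1990).
\bibitem{ACG} V. Apostolov, D.M.J. Calderbank and P. Gauduchon, {\it Hamiltonian $2$-forms in K\"ahler geometry, I}, J. Diff. Geom. 73 (2006).
\bibitem{ApRo} V. Apostolov and Y. Rollin, {\it ALE scalar-flat K\"ahler metrics on non-compact weighted projective spaces}, arXiv:1510.02226.
\bibitem{ADH} M. Aschenbrenner, L. van den Dries and J. van der Hoeven, {\it Asymptotic differential algebra and model theory of transseries}, Princeton, 2017.
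\bibitem{Berm} R.J. Berman, {\it Conical Calabi--Yau metrics on toric affine varieties and convex cones}, arXiv:2005.07053.
\bibitem{BrLi} H.J. Brascamp and E.H. Lieb, {\it On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems}, J. Funct. Anal. 22 (1976).
\bibitem{Caff} L.A. Caffarelli, {\it Monotonicity properties of optimal transportation and the FKG and related inequalities}, Comm. Math. Phys. 214 (2000).
\bibitem{Cala} E. Calabi, {\it M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes}, Ann. Sci. \'Ec. Norm. Sup. 12 (1979).
\bibitem{CaOs} P. Candelas and X. de la Ossa, {\it Comments on conifolds}, Nucl. Phys. B342 (1990).
\bibitem{ChCo1} J. Cheeger and T.H. Colding, {\it Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. Math. 144 (1996).
\bibitem{ChCo2} J. Cheeger and T.H. Colding, {\it On the structure of spaces with Ricci curvature bounded below. I}, J. Diff. Geom. 46 (1997).
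\bibitem{Cifa} C. Cifarelli, {\it Explicit complete Ricci-flat metrics and K\"ahler--Ricci solitons on direct sum bundles}, arXiv:2410.23645.
\bibitem{CoKl} D. Cordero-Erausquin and B. Klartag, {\it Moment measures}, arXiv:1304.0630.
\bibitem{CLS} D. Cox, J. Little and H. Schenck, {\it Toric varieties}, A.M.S., 2011.
\bibitem{FXY} J. Fu, Y. Xiao and S.-T. Yau, {\it Explicit Ricci-flat metrics on Kummer K3 surfaces}, arXiv:2610.11077.
\bibitem{ItRe} Y. Ito and M. Reid, {\it The McKay correspondence for finite subgroups of\/ ${\rm SL}(3,\C)$}, in Higher-dimensional complex varieties, de Gruyter, 1996.
\bibitem{Joyc} D. Joyce, {\it Asymptotically Locally Euclidean metrics with holonomy ${\rm SU}(m)$}, arXiv:math/9905041.
\bibitem{Kron} P.B. Kronheimer, {\it The construction of ALE spaces as hyper-K\"ahler quotients}, J. Diff. Geom. 29 (1989).
\bibitem{LiSc} P. Li and R. Schoen, {\it $L^p$ and mean value properties of subharmonic functions on Riemannian manifolds}, Acta Math. 153 (1984).
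\bibitem{MaSp} D. Martelli and J. Sparks, {\it Resolutions of non-regular Ricci-flat K\"ahler cones}, arXiv:0707.1674.
\bibitem{MoRa} J.J. Morales-Ruiz and J.-P. Ramis, {\it Galoisian obstructions to integrability of Hamiltonian systems}, Methods Appl. Anal. 8 (2001).
\bibitem{PuSi} M. van der Put and M.F. Singer, {\it Galois theory of linear differential equations}, Springer, 2003.
\bibitem{Reid} M. Reid, {\it Decomposition of toric morphisms}, in Arithmetic and Geometry II, Birkh\"auser, 1983.
\bibitem{Savi} O. Savin, {\it Small perturbation solutions for elliptic equations}, Comm. P.D.E. 32 (2007).
\bibitem{Srin} V.R. Srinivasan, {\it Liouvillian solutions of first order non linear differential equations}, arXiv:1512.03615.
\bibitem{Szek} G. Sz\'ekelyhidi, {\it Uniqueness of some Calabi--Yau metrics on $\C^n$}, Geom. Funct. Anal. 30 (2020).
\bibitem{Wolf} J.A. Wolf, {\it Spaces of constant curvature}, sixth edition, A.M.S., 2011.
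\end{thebibliography}
\end{document}
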